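\documentclass{article}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Todorcevic{Todor\v{c}evi\'{c}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Col}{Col}
\newcommand{\res}{\upharpoonright}

\title{A Rainbow Ramsey Theorem at \(\omega_2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that, relative to a supercompact cardinal, it is consistent that every countable-to-one coloring of \([\omega_2]^2\) admits a partition of \(\omega_2\) into \(\omega_1\) rainbow sets. This answers a question of Abraham, Cummings and Smyth. An argument with walks shows that large cardinals are needed even to obtain one rainbow set of size \(\omega_2\) for each two-to-one coloring.
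\end{abstract}

\section{Introduction}
Galvin showed that under CH some two-to-one coloring of \([\omega_1]^2\) has no uncountable rainbow set, and asked whether this can fail. \Todorcevic~\cite{T83} answered him with the following theorem.

\begin{theorem}[\Todorcevic~\cite{T83}]\label{omega1}
It is consistent that for every \({<}\omega\)-bounded coloring of \([\omega_1]^2\), the set \(\omega_1\) is a union of countably many rainbow sets.
\end{theorem}

Here a coloring is \({<}\mu\)-\textit{bounded} if each color is used fewer than \(\mu\) times, and \(2\)-\textit{bounded} if each color is used at most twice. A set \(X\) is \textit{rainbow} if the coloring is injective on \([X]^2\). The relation \(\omega_2\to^*(\omega_2)^2_{2\text{-bdd}}\) says that every \(2\)-bounded coloring of \([\omega_2]^2\) has a rainbow set of size \(\omega_2\).

Abraham, Cummings and Smyth~\cite{ACS} asked whether this relation is consistent. They, and later Garti and Zhang~\cite{GZ}, found rainbow sets of size \(\omega_1\) with additional structure. The following theorem extends both results.

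\begin{theorem}[Jakob--Zhang~\cite{JZ}]
Relative to a supercompact cardinal, it is consistent that every \({<}\omega_1\)-bounded coloring of \([\omega_2]^2\) has a closed rainbow set of order type \(\omega_1\).
\end{theorem}

Under a game-theoretic hypothesis, Jakob and Zhang also force a partition of \(\omega_2\) into \(\omega_1\) rainbow sets for one given coloring. They leave the question of~\cite{ACS} open, the difficulty being to iterate.

It is natural to try a forcing axiom. \Todorcevic\ and Xiong~\cite{TX} discovered that a forcing axiom at \(\omega_2\) can produce a square sequence whose walks then defeat the intended application. Our first result shows that this happens here. Write \(S^2_i=\{\alpha<\omega_2:\cf\alpha=\omega_i\}\).

\begin{theorem}\label{lower}
If \(\omega_2\to^*(\omega_2)^2_{2\text{-bdd}}\), then every stationary subset of \(S^2_0\) reflects. In particular, \(\Box_{\omega_1}\) fails and \(\omega_2\) is Mahlo in \(L\).
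\end{theorem}

The proof identifies the obstruction: a walk can treat a whole \(\omega\)-sequence of ordinals as a single point. We then build an iteration in which any such sequence can be separated one point at a time. This gives the full analogue of Theorem~\ref{omega1}.

\begin{theorem}\label{main}
Let \(\mu\) be regular and uncountable, and let \(\kappa>\mu\) be supercompact. There is a \({<}\mu\)-closed, \(\kappa^+\)-c.c.\ poset which forces that \(\kappa=\mu^+\) and that, for every \({<}\mu\)-bounded coloring of \([\mu^+]^2\), the set \(\mu^+\) is a union of \(\mu\) rainbow sets.

In particular, \(\omega_2\to^*(\omega_2)^2_{2\text{-bdd}}\) is consistent relative to a supercompact cardinal.
\end{theorem}

\section{\(\Box_{\omega_1}\) Refutes the Rainbow Relation}
We start with a coloring of finite sets, derived from the square-bracket operation of~\cite{T87}. Similar colorings appear in~\cite{FR}, and our use of labels along a walk follows Shelah~\cite{Sh97}.

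\begin{lemma}\label{finite}
There is \(d:[\omega_1]^{<\omega}\to\omega\) with the following property. Let \(I\subset\omega_1\) be uncountable, let \(\theta\in z_\theta\in[\omega_1]^{<\omega}\) for \(\theta\in I\), and let \(n<\omega\). Then there are \(\theta'<\theta\) in \(I\) such that \(d(z)=n\) whenever \(\{\theta',\theta\}\subset z\subset z_{\theta'}\cup z_\theta\).
\end{lemma}
\begin{proof}
Fix distinct \(r_x\in2^\omega\) for \(x<\omega_1\), injections \(e_y:y\to\omega\), and \(\chi:\omega_1\to\omega\) with stationary fibers. Let \(\Delta(x,y)\) be the first place where \(r_x\) and \(r_y\) differ. For \(x<y\), let \([xy]\) be the least \(\eta\in[x,y]\) such that \(\eta=y\) or \(e_y(\eta)\le\Delta(x,y)\). For \(|z|\geq2\), choose \(x<y\) in \(z\) with \(\Delta(x,y)\) maximal and put \(d(z)=\chi([xy])\).

Shrink \(I\) so that the \(z_\theta\) form an increasing \(\Delta\)-system in which \(\theta\) has a fixed position outside the root. We may also assume that, for some \(k\), the sequence \(\langle r_x\res k:x\in z_\theta\rangle\) is injective and independent of \(\theta\). Call two elements of \(z_{\theta'}\cup z_\theta\) \textit{twins} if they have the same position outside the root. Any other two distinct elements have \(\Delta<k\).

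Take a countable elementary submodel \(N\) containing all these objects such that \(\eta=N\cap\omega_1\) has \(\chi(\eta)=n\). Fix \(\theta\in I\) such that the non-root part \(b\) of \(z_\theta\) lies above \(\eta\). Let \(m\geq k\) bound \(e_y(\eta)\) for \(y\in b\). By elementarity, uncountably many \(\theta'\) have \(\Delta(x,y)\geq m\) for all twins \(x\in z_{\theta'}\), \(y\in b\). So for some \(m'\) there is an uncountable \(J\in N\), defined by prescribing the strings \(r_x\res m'\), on which \(m\le\Delta(x,y)<m'\) for all such twins.

Choose \(\theta'\in J\cap N\) with non-root part above every \(\eta'<\eta\) such that \(e_y(\eta')\le m'\) for some \(y\in b\). Then \([xy]=\eta\) for all twins. Any \(z\) as in the statement contains the twins \(\theta',\theta\). Hence the pair which defines \(d(z)\) is a pair of twins, and \(d(z)=n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
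Suppose that \(S\subset S^2_0\) is stationary and does not reflect. Let \(C_{\gamma+1}=\{\gamma\}\). For limit \(\gamma<\omega_2\), let \(C_\gamma\) be a club in \(\gamma\) of order type \(\cf\gamma\), with no limit point below \(\gamma\) in \(S\). The \textit{walk} from \(\gamma\) to \(\alpha<\gamma\) is given by \(\gamma_0=\gamma\) and \(\gamma_{i+1}=\min(C_{\gamma_i}\setminus\alpha)\), and stops at \(\gamma_k=\alpha\) (see~\cite{T07}). Step \(i<k\) has \textit{weight} \(\otp(C_{\gamma_i}\cap\alpha)<\omega_1\). Let \(\rho_1(\alpha,\gamma)\) be the largest weight, and put
\[\Tr(\alpha,\gamma)=\{\gamma_i:i\le k\},\qquad \lambda(\alpha,\gamma)=\max_{i<k}\sup(C_{\gamma_i}\cap\alpha).\]
If \(\xi\in S\cup S^2_1\) and \(\xi<\gamma\), then \(\lambda(\xi,\gamma)<\xi\). If \(\lambda(\xi,\gamma)<\alpha<\xi\), then the walk from \(\gamma\) to \(\alpha\) is the walk from \(\gamma\) to \(\xi\) followed by the walk from \(\xi\) to \(\alpha\), with the same weights.

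A walk is determined by its starting point and its weights. So for \(\nu<\omega_1\) the set \(\{\zeta\}\cup\{\alpha<\zeta:\rho_1(\alpha,\zeta)\le\nu\}\) is countable. List its subsets of size at most two as \(P(\zeta,\nu,n)\), \(n<\omega\). Fix \(h:\omega_2\to\omega_1\) such that each \(S_\theta=S\cap h^{-1}\{\theta\}\) is stationary.

Given \(\alpha<\gamma\), let \(\nu=\rho_1(\alpha,\gamma)\), let \(\zeta\) be the point reached by the first step of weight \(\nu\), and let \(n=d(h[\Tr(\alpha,\gamma)])\). Define
\[f(\alpha,\gamma)=\begin{cases}(\gamma,P(\zeta,\nu,n))&\text{if }\alpha\in P(\zeta,\nu,n),\\(\gamma,\{\alpha\})&\text{otherwise.}\end{cases}\]
This coloring is \(2\)-bounded. We show that no unbounded \(X\subset\omega_2\) is rainbow.

For each limit point \(\xi\in S\) of \(X\), choose a countable cofinal \(x_\xi\subset X\cap\xi\). For each \(\theta<\omega_1\), find \(\nu_\theta<\omega_1\) and an unbounded set \(T_\theta\subset S_\theta\) of such points with \(\rho_1(\alpha,\xi)\le\nu_\theta\) for all \(\xi\in T_\theta\) and \(\alpha\in x_\xi\). By Fodor's lemma, there is also \(\lambda_\theta\) such that stationarily many \(\xi\in S_\theta\) have \(\lambda(\xi,\gamma)=\lambda_\theta\) for some \(\gamma\in X\) above \(\xi\).

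Fix \(\delta\in S^2_1\) which is above every \(\lambda_\theta\) and is a limit point of every \(T_\theta\). By the choice of \(\lambda_\theta\), there is \(\gamma_\theta\in X\) above \(\delta\) whose walk to \(\delta\) meets \(S_\theta\). Next choose \(\xi_\theta\in T_\theta\cap\delta\) above \(\lambda'_\theta=\sup_{\theta'<\theta}\lambda(\delta,\gamma_{\theta'})\), so large that
\[\otp(C_\delta\cap\xi_\theta)>\nu_\theta\quad\text{and}\quad\otp(C_\delta\cap\xi_\theta)>\rho_1(\delta,\gamma_{\theta'})\text{ for all }\theta'<\theta.\]
Finally, choose \(\alpha_\theta<\beta_\theta\) in \(x_{\xi_\theta}\) above \(\lambda'_\theta\) and \(\lambda(\xi_\theta,\delta)\).

For \(\theta'<\theta\), the walks from \(\gamma_{\theta'}\) to \(\alpha_\theta\) and to \(\beta_\theta\) pass through \(\delta\) and \(\xi_\theta\), and they attain their largest weight only between these two points. Thus they yield the same \(\zeta\) and \(\nu\), which depend only on \(\theta\). Moreover, \(\{\alpha_\theta,\beta_\theta\}=P(\zeta,\nu,n_\theta)\) for some \(n_\theta\). Take an uncountable \(I\) on which \(n_\theta\) has a constant value \(n\), and apply Lemma~\ref{finite} to
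\[z_\theta=h[\Tr(\delta,\gamma_\theta)\cup\Tr(\alpha_\theta,\delta)\cup\Tr(\beta_\theta,\delta)].\]
For the resulting \(\theta'<\theta\), both walks meet \(S_{\theta'}\) and \(S_\theta\), so both yield the number \(n\). Therefore \(f(\alpha_\theta,\gamma_{\theta'})=f(\beta_\theta,\gamma_{\theta'})\).

The last sentence of the theorem follows from two standard facts: \(\Box_{\omega_1}\) gives a nonreflecting stationary subset of \(S^2_0\), and \(\Box_{\omega_1}\) holds unless \(\omega_2\) is Mahlo in \(L\)~\cite{Je}.
\end{proof}

Let (S) be Shelah's forcing axiom for \(\omega_2\)-normal, countably compact, well-met posets. By~\cite[Lemma 1]{TX}, (S) + CH + \(2^{\omega_1}>\omega_2\) implies \(\Box_{\omega_1}\). Hence it refutes the rainbow relation.

\section{Models and Bans}
For the rest of the paper, fix \(\mu\) and \(\kappa\) as in Theorem~\ref{main}. Let \(\xi^*\) denote the least inaccessible above \(\xi\) and \(\mu\).

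For inaccessible \(\eta>\mu\) and \(\alpha<\eta^+\), put \(W(\eta,\alpha)=V_{\eta^+\cdot(\alpha+2)}\). This set is closed under \(\eta\)-sequences. An \((\eta,\alpha)\)-\textit{embedding} is an elementary map \(j:W(\bar\eta,\bar\alpha)\to W(\eta,\alpha)\) with inaccessible critical point \(\bar\eta>\mu\), such that \(j(\bar\eta)=\eta\) and \(j(\bar\alpha)=\alpha\). It restricts to an \((\eta,\beta)\)-embedding for each \(\beta<\alpha\) in its range.

A set \(N\subset\eta\) is \((\eta,\alpha)\)-\textit{null} if there is a \textit{witness} \(x\in W(\eta,\alpha)\) such that no \((\eta,\alpha)\)-embedding with \(x\) in its range has its critical point in \(N\). Bounded sets are null. A sequence of witnesses is a witness for the diagonal union, so the null sets are closed under diagonal unions and under unions of size less than \(\eta\). For \(\beta<\alpha\), the set \(W(\eta,\alpha)\) correctly computes which sets are \((\eta,\beta)\)-null.

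We abbreviate \((\kappa,\alpha)\)-null to \(\alpha\)-\textit{null}. The set \(\kappa\) is never \(\alpha\)-null. This is Magidor's argument~\cite{Ma}: restrict a sufficiently closed supercompactness embedding to \(W(\kappa,\alpha)\) and reflect.

Fix surjections \(\pi_\alpha:\kappa\to\alpha\) for \(0<\alpha<\kappa^+\), let \(\pi_0=\emptyset\), and put \(\alpha(\eta)=\otp\pi_\alpha[\eta]\). A \(\tau\)-\textit{model} is the range \(M\) of a \((\kappa,\tau)\)-embedding \(j\) such that \(\vec\pi\in M\). Its \textit{height} is \(\delta=M\cap\kappa\). The following properties come directly from elementarity and the closure of \(\dom j\).
\begin{enumerate}[(M1)]
\item \(\delta\) is a limit of inaccessibles and \(|M|<\delta^*\). Members of \(M\) of size less than \(\kappa\) are subsets of \(M\). Subsets of \(M\) of size less than \(\delta\) are members of \(M\).
\item If \(z\subset y\cap M\) for some \(y\in M\), then \(\widehat z=j(j^{-1}[z])\) is the unique member of \(M\) with \(\widehat z\cap M=z\). Every \(\delta\)-sequence of members of \(M\) is an initial segment of a \(\kappa\)-sequence in \(M\).
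\item If \(\alpha\in M\cap\kappa^+\), then \(M\cap\alpha=\pi_\alpha[\delta]\) and \(j^{-1}(\alpha)=\alpha(\delta)\). If also \(\alpha<\tau\), then \(M\cap W(\kappa,\alpha)\) is an \(\alpha\)-model, \(\delta\) lies in no \(\alpha\)-null set belonging to \(M\), and \(\delta\) is not \((\delta,\alpha(\delta))\)-null.
\end{enumerate}

We call \(\alpha\) the \textit{coordinate} and \(\eta\) the \textit{height} of a pair \((\alpha,\eta)\in\kappa^+\times\kappa\). The pair is an \(\alpha\)-\textit{node} if \(\eta\) is the height of an \(\alpha\)-model. Its \textit{cone} is \((\pi_\alpha[\eta]\cup\{\alpha\})\times\{\eta\}\). By (M3), the cone consists of nodes and contains the cone of each of its members. The node is \textit{exact} if \(\eta\) is \((\eta,\alpha(\eta))\)-null.

For \(T\subset\kappa^+\times\kappa\), let \(T^\alpha=\{\eta:(\alpha,\eta)\in T\}\). We say that \(T\) \textit{lies above} \(\xi\) if all its heights exceed \(\xi\). The set \(T\) is \textit{small} if each \(T^\alpha\) is \(\alpha\)-null and
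\[T\subset\bigcup_{\xi<\kappa}Z_\xi\times(\xi,\kappa)\quad\text{for some sets }Z_\xi\text{ with }|Z_\xi|<\xi^*.\]
A \textit{ban} is a small set \(B\) such that \(B^\alpha\cap\eta\) is \((\eta,\alpha(\eta))\)-null for every node \((\alpha,\eta)\notin B\). Bans play the role of the complements of the measure one sets in Radin forcing~\cite{Ra}.

For a \(\tau\)-model \(M\) of height \(\delta\), let \(B_M\) consist of the pairs of height greater than \(\delta\) which belong to some ban \(B\in M\) with \(B\subset\tau\times\kappa\).

\begin{lemma}\label{bans}
\begin{enumerate}[(a)]
\item For each \(\xi<\kappa\), let \(\mathcal T_\xi\) be a family of fewer than \(\xi^*\) small sets lying above \(\xi\). Then the union of all these sets is small.
\item A small set lying above \(\xi\) is contained in a ban which lies above \(\xi\) and uses the same coordinates.
\item A union of fewer than \(\mu\) bans is a ban, and so is \(B_M\).
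\item If \(B\subset\tau\times\kappa\) is a ban disjoint from \((M\cap\tau)\times\{\delta\}\), then \(\widehat{B\cap M}\) is a ban.
\end{enumerate}
\end{lemma}
\begin{proof}
For a small set lying above \(\xi\), we may assume that \(Z_{\xi'}=\emptyset\) for \(\xi'<\xi\), by moving these sets into \(Z_\xi\). In (a), fewer than \(\zeta^*\) sets then contribute to \(Z_\zeta\), and each section is a diagonal union of null sets.

For (b), suppose that \(T^\alpha\ne\emptyset\). Let \(x\) witness that it is null, and let \(\xi_\alpha\geq\xi\) be least with \(\alpha\in Z_{\xi_\alpha}\). Let \(B^\alpha\) consist of the \(\eta>\xi_\alpha\) which are not heights of \(\alpha\)-models containing \(x\). This defines a small set \(B\supset T\). Suppose that \(\eta>\xi_\alpha\) is outside \(B^\alpha\), as shown by an embedding \(j\). Composing with \(j\), we see that \(j^{-1}(x,\vec\pi)\) witnesses that \(B^\alpha\cap\eta\) is \((\eta,\alpha(\eta))\)-null.

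In (c), both unions are small. The requirement at a node \((\alpha,\eta)\) follows from the \(\eta\)-completeness of the null sets. For \(B_M\), it is trivial when \(\eta\le\delta\), and otherwise \(|M|<\eta\).

For (d), write \(B'=\widehat{B\cap M}\). If \(\alpha\in M\cap\tau\), then \(B^\alpha\cap\delta\) is \((\delta,j^{-1}(\alpha))\)-null, so its image \((B')^\alpha\) under \(j\) is \(\alpha\)-null. The sets \(Z_\xi\cap M\), for \(\xi<\delta\), belong to \(M\), and they extend to a \(\kappa\)-sequence in \(M\). Every remaining requirement on \(B'\) holds at the pairs in \(M\), where \(B'\) agrees with \(B\). By elementarity it holds everywhere.
\end{proof}

\section{Adding the Partitions}
We define posets \(P_\tau\) by recursion on \(\tau\le\kappa^+\). A condition is a tuple \(p=(g_p,a_p,B_p,l_p,F_p)\) satisfying:
\begin{enumerate}
\item \(g_p\in\Col(\mu,{<}\kappa)\).
\item \(a_p\subset\tau\times\kappa\) is a set of nodes which contains the cone of each of its members. Fewer than \(\mu\) heights occur in \(a_p\), and at most \(\eta\) of its nodes have height \(\eta\).
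\item \(B_p\subset\tau\times\kappa\) is a ban disjoint from \(a_p\).
\item\label{sep} \(l_p\) is a partial function from \(\tau\times\kappa\) to \(\mu\) of size less than \(\mu\). If \((\alpha,\zeta)\in\dom l_p\), we call \(\zeta\) an \(\alpha\)-\textit{point} of \(p\) with \textit{color} \(l_p(\alpha,\zeta)\). Whenever \(\zeta<\zeta'\) are \(\alpha\)-points of the same color, \(a_p\) contains a \textit{separator}, that is, a node \((\alpha,\eta)\) with \(\zeta<\eta\le\zeta'\).
\item \(F_p\) is a set of fewer than \(\mu\) \textit{promises} \((\alpha,\gamma,\dot\Gamma)\). Here \(\alpha<\tau\), \(\gamma<\kappa\), and \(\dot\Gamma\) is a nice \(P_\alpha\)-name for a graph on \(\gamma\) with all degrees less than \(\mu\). For each promise, \(p\res\alpha\) is a condition of \(P_\alpha\) forcing that no edge of \(\dot\Gamma\) joins two \(\alpha\)-points of \(p\) of the same color.
\end{enumerate}
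The restriction \(p\res\alpha\) keeps \(g_p\) and discards everything with coordinate at least \(\alpha\). The order is reverse inclusion in each component, and unions are taken componentwise. Clause~\ref{sep} is modeled on the posets of~\cite{T83,ACS,JZ}.

When we check that a union is a condition, we argue by induction on the coordinate. A promise \((\alpha,\gamma,\dot\Gamma)\) then remains satisfied as long as no \(\alpha\)-points below \(\gamma\) are added. For example, if \(t\in P_\alpha\) extends \(p\res\alpha\), then \(t\cup p\) is a condition. So \(P_\alpha\) is a regular suborder of \(P_\tau\).

For \(\tau<\kappa^+\), the poset \(P_\tau\) belongs to \(V_{\kappa^+}\) and is definable in \(W(\kappa,\tau)\) from \(\mu,\kappa,\tau,\vec\pi\). Also \(P_{\kappa^+}=\bigcup_{\tau<\kappa^+}P_\tau\).

\begin{lemma}\label{cc}
The union of a decreasing sequence of fewer than \(\mu\) conditions is a condition, and \(P_\tau\) is \(\kappa^+\)-Knaster.
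\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{bans}(c), since each promise is a requirement on pairs of points.

Given \(\kappa^+\) conditions, we may assume that they have the same \(g_p\) and that a single \(\xi<\kappa\) strictly bounds their heights of nodes and their points. Let \(D_p\) be the set of coordinates occurring in \(a_p\), \(l_p\), \(F_p\) or \(B_p\cap(\kappa^+\times\xi)\). It has size less than \(\kappa\). We may assume that the \(D_p\) form a \(\Delta\)-system, and that the conditions have the same nodes and colored points on the root. For two such conditions, neither has a node in the ban of the other, and neither adds points at a coordinate where the other has a promise. Their union is therefore a condition.
\end{proof}

A condition is \textit{tame} if exact separators can always be found in clause~\ref{sep}. It is \textit{settled} if, for each of its promises \((\alpha,\gamma,\dot\Gamma)\) and each of its \(\alpha\)-points \(\zeta\), its restriction to \(\alpha\) decides the set \(\dot\Gamma(\zeta)\) of neighbors of \(\zeta\). Both properties pass to restrictions and to unions of decreasing sequences.

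\begin{lemma}\label{dense}
The conditions which are tame and settled are dense.
\end{lemma}
\begin{proof}
By closure, a set of neighbors is forced to lie in the ground model. Deciding all the relevant sets and repeating \(\omega\) times gives a settled condition \(p\). We make it tame by adding only nodes. It suffices to show that if \((\alpha,\eta)\in a_p\) is not exact and \(\zeta<\eta\), then some exact \(\alpha\)-node with height in \((\zeta,\eta)\) has a cone disjoint from \(B_p\).

Let \(j:W(\eta,\bar\alpha)\to W(\kappa,\alpha)\) have an \(\alpha\)-model as its range. For \(\bar\beta\le\bar\alpha\), the node \((j(\bar\beta),\eta)\) lies in \(a_p\). So \(B_p^{j(\bar\beta)}\cap\eta\) is \((\eta,\bar\beta)\)-null, with a witness \(x_{\bar\beta}\). Put
\[x=(\zeta,\ j^{-1}(\vec\pi),\ \langle x_{\bar\beta}:\bar\beta\le\bar\alpha\rangle).\]
Since \((\alpha,\eta)\) is not exact, some \((\eta,\bar\alpha)\)-embedding \(i\) has \(x\) in its range. Choose one with the least critical point \(\eta'\). The range of \(j\circ i\) is an \(\alpha\)-model of height \(\eta'\in(\zeta,\eta)\). By minimality, \(i^{-1}(x)\) witnesses that \((\alpha,\eta')\) is exact. Its cone consists of the pairs \((j(\bar\beta),\eta')\) with \(\bar\beta\le\bar\alpha\) in the range of \(i\). For such \(\bar\beta\), the witness \(x_{\bar\beta}\) is also in the range of \(i\), so these pairs are outside \(B_p\).
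\end{proof}

\begin{lemma}\label{generic}
Let \(G\subset P_{\kappa^+}\) be generic and let \(\alpha<\kappa^+\). The colors of the \(\alpha\)-points define a total function \(l:\kappa\to\mu\). If \(\Gamma\in V[G\cap P_\alpha]\) is a graph on some \(\gamma<\kappa\) with all degrees less than \(\mu\), then fewer than \(\mu\) of its edges are monochromatic under \(l\).
\end{lemma}
\begin{proof}
Any ordinal can be added as an \(\alpha\)-point with an unused color. Given \(p\) and a name for \(\Gamma\), delete the edges between \(\alpha\)-points of \(p\). The resulting name can be added to \(p\) as a promise. Both assertions follow by density.
\end{proof}

\section{Preserving \(\kappa\)}
Let \(\tau<\kappa^+\) and let \(M\) be a \(\tau\)-model of height \(\delta\). We call \(q\in P_\tau\) an \(M\)-\textit{condition} if \((M\cap\tau)\times\{\delta\}\subset a_q\) and \(B_M\subset B_q\). By (M3) and Lemma~\ref{bans}(c), every \(p\in P_\tau\cap M\) extends to an \(M\)-condition by adding these two sets. The \textit{trace} of an \(M\)-condition is
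\[q|M=(g_q\cap M,\ a_q\cap M,\ \widehat{B_q\cap M},\ l_q\cap M,\ \emptyset).\]
It belongs to \(P_\tau\cap M\) by (M1) and Lemma~\ref{bans}(d). Traces commute with unions of decreasing sequences of length less than \(\mu\).

If \(\beta\in M\cap\tau\), then \(q\res\beta\) is a condition for the \(\beta\)-model \(M\cap W(\kappa,\beta)\), with trace \((q|M)\res\beta\). This model contains the same members of \(P_\beta\) as \(M\), so we also denote it by \(M\) when working in \(P_\beta\).

\begin{lemma}\label{union}
Let \(q\) be an \(M\)-condition.
\begin{enumerate}[(a)]
\item If \(T\in M\) is a small subset of \(\tau\times\kappa\), then \(a_q\cap T\subset M\).
\item Let \(r\in P_\tau\cap M\) extend \(q|M\). Suppose that for each promise \((\alpha,\gamma,\dot\Gamma)\) of \(q\), the condition \(q\res\alpha\) forces that no edge of \(\dot\Gamma\) joins two \(\alpha\)-points of \(l_q\cup l_r\) of the same color. Then \(q\cup r\) is a condition. In particular, \(q\cup(q|M)\) is a condition.
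\end{enumerate}
\end{lemma}
\begin{proof}
Let \((\alpha,\eta)\in a_q\cap T\). Since \(T\) is contained in a ban in \(M\) and \(B_M\subset B_q\), we have \(\eta\le\delta\). Taking the sets \(Z_\xi\) for \(T\) in \(M\), we get \(\alpha\in Z_\xi\subset M\) for some \(\xi<\delta\). Now (M3) gives \(\eta\neq\delta\). This proves (a).

For (b), note that \(g_r,a_r,l_r\subset M\). So \(g_q\cup g_r\) and \(l_q\cup l_r\) are functions. The set \(a_r\) misses \(B_q\) because \(B_q\cap M\subset B_r\). By (a), \(a_q\cap B_r\subset a_r\cap B_r=\emptyset\). If \(\alpha\in M\), the \(\alpha\)-points of \(q\) which are not points of \(r\) are at least \(\delta\). The node \((\alpha,\delta)\) separates them from the points of \(r\), and they are irrelevant to the promises of \(r\), whose graphs live below \(\delta\). The promises of \(q\) hold by assumption.
\end{proof}

Let \(\act(q)\) be the set of coordinates in \(M\) at which \(q\) has a promise. We call these coordinates \textit{active}. If \(q\) is settled, let \(N_q^\alpha\) be the union of the decided sets \(\dot\Gamma(\zeta)\), taken over the promises and points of \(q\) at coordinate \(\alpha\). Given \(r\), a \textit{loose} \(\alpha\)-point is an \(\alpha\)-point of \(r\) which is not an \(\alpha\)-point of \(q\).

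For \(\xi<\delta\), we say that \((q,r)\) is a \(\xi\)-\textit{pair} if \(q\) is a settled \(M\)-condition, \(r\in P_\tau\cap M\) is tame, \(r\le q|M\), and for every \(\alpha\in\act(q)\) and every loose \(\alpha\)-point \(\zeta\):
\begin{enumerate}[(i)]
\item \(\zeta\notin N_q^\alpha\);
\item no exact \(\alpha\)-node of \(r\) has height in \((\zeta,\xi]\).
\end{enumerate}

\begin{lemma}\label{loose}
Let \((q,r)\) be a \(\xi\)-pair such that no node of \(r\) has height in \((\xi,\eta)\). Let \((\alpha,\gamma,\dot\Gamma)\) be a promise of \(q\). Then \(q\res\alpha\) forces that no edge of \(\dot\Gamma\) joins two points of the same color among the \(\alpha\)-points of \(q\) and the \(\alpha\)-points of \(r\) below \(\eta\).
\end{lemma}
\begin{proof}
If \(\alpha\notin M\), then \(r\) has no \(\alpha\)-points. Otherwise, (i) excludes an edge between a point of \(q\) and a loose point. Two loose points below \(\eta\) of the same color would have an exact separator. By (ii), its height would lie in \((\xi,\eta)\), which is impossible.
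\end{proof}

A \textit{reduction} of \(q\) to \(M\) is a condition in \(P_\tau\cap M\) all of whose extensions in \(P_\tau\cap M\) are compatible with \(q\). The next lemma is the main step.

\begin{lemma}\label{key}
Let \(\tau<\kappa^+\), let \(M\) be a \(\tau\)-model of height \(\delta\), and let \(q\) be an \(M\)-condition.
\begin{enumerate}[(A)]
\item If \(q\) is settled and \(\xi_0<\delta\), there is a ban \(T\in M\), contained in \(\tau\times\kappa\) and lying above \(\xi_0\), such that \(q\) and \(r\) are compatible whenever \((q,r)\) is a \(\xi_0\)-pair and \(a_r\cap T=\emptyset\).
\item For every dense open \(D\subset P_\tau\) in \(M\), some member of \(D\cap M\) is compatible with \(q\).
\item If \(q\le u\in P_\tau\cap M\), then \(q\) has a reduction to \(M\) which extends both \(u\) and \(q|M\).
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on \(\tau\), for all models and conditions at once. First we derive (B) and (C) from (A).

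For (B), extend \(q\) so that it is tame, settled and in \(D\). By Lemma~\ref{union}(b) we may also assume that \(q\le q|M\). Choose \(\xi_0<\delta\) above the heights of the nodes of \(q|M\), its points, and all the sets \(N_q^\alpha\cap\delta\). Let \(T\) be given by (A). Then \(a_q\cap T=\emptyset\) by Lemma~\ref{union}(a). Thus \(q\) witnesses that there is a tame \(r\in D\) such that
\[r\le q|M,\qquad a_r\cap T=\emptyset,\qquad l_r\res(\act(q)\times(\xi_0+1))\subset l_{q|M}.\]
All the parameters are in \(M\), so there is such an \(r\) in \(M\). Its loose points at active coordinates lie in \((\xi_0,\delta)\). Hence \((q,r)\) is a \(\xi_0\)-pair, and (A) applies.

For (C), we may again assume that \(q\le q|M\). Let \(E\) be the set of members of \(P_\tau\cap M\) which are incompatible with \(q\). If \(q\) had no reduction, then \(\widehat E\) would be dense open by elementarity, contrary to (B). Any reduction is compatible with \(q\), so it has a common extension with \(u\) and \(q|M\). Such an extension can be found in \(M\), and it is again a reduction.

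It remains to prove (A), assuming the lemma for all \(\beta<\tau\). We describe in advance all the extensions of \(q\) that we may need, and choose \(T\) to accommodate them.

\medskip\noindent\textit{Step 1: responses.}
Let \(s\) be a settled \(M\)-condition and let \(\beta\in\act(s)\). An \textit{entry} is a pair \(e=(a_e,l_e)\), where \(a_e\subset\{\beta\}\times\delta\) and \(l_e\) is a partial function from \(\{\beta\}\times\delta\) to \(\mu\), both of size less than \(\mu\). Suppose that we are given an entry \(e\) and conditions \(u_0,u_1,\dots\in P_\beta\cap M\). Put \(t_0=s\res\beta\). As long as \(u_n\) is compatible with \(t_n\), use a fixed well-ordering to choose:
\begin{itemize}
\item a settled \(t_{n+1}\le t_n,u_n\) in \(P_\beta\), which also decides \(\dot\Gamma(\zeta)\) for every promise \((\beta,\gamma,\dot\Gamma)\) of \(s\) and every \(\beta\)-point \(\zeta\) of \(s\) or \(e\);
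\item a reduction \(v_{n+1}\) of \(t_{n+1}\) to \(M\), extending \(u_n\) and \(t_{n+1}|M\).
\end{itemize}
Let \(d_{n+1}\) consist of \(\act(t_{n+1})\), the ordinals below \(\delta\) in the sets \(N^\alpha_{t_{n+1}}\), and the ordinals below \(\delta\) in the sets \(\dot\Gamma(\zeta)\) just mentioned. Define
\[R(e,u_0,\dots,u_n)=(v_{n+1},d_{n+1}).\]
Then \(R\subset M\cap V_{\kappa^++\omega}\). So (M2) gives
\[x_{s,\beta}=(\widehat R,\ s|M,\ \act(s))\in M\cap W(\kappa,\beta).\]
Any \(\beta\)-model in \(M\) which contains \(x_{s,\beta}\) is closed under \(R\).

\medskip\noindent\textit{Step 2: the ban.}
We define increasing families \(\mathcal S_\eta\), for \(\xi_0\le\eta<\delta\), of settled \(M\)-conditions extending \(q\). Start with \(\mathcal S_{\xi_0}=\{q\}\), and let \(\eta>\xi_0\).

For each \(s\in\bigcup_{\xi<\eta}\mathcal S_\xi\) and \(\beta\in\act(s)\), choose a \(\beta\)-model \(K(s,\beta,\eta)\in M\) of height \(\eta\) containing \(x_{s,\beta}\), if there is one. For all \(e,u_0,u_1,\dots\) in this model for which every \(t_n\) is defined, form
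\[s\cup\bigcup_nt_n\cup(\emptyset,a_e,\emptyset,l_e,\emptyset).\]
Put this tuple into \(\mathcal S_\eta\) if it is a settled \(M\)-condition. Add the members of the earlier families, and close under unions of decreasing sequences of length less than \(\mu\). By (M1) and induction, \(|\mathcal S_\eta|<\eta^*\).

For \(\xi_0\le\xi<\delta\), let \(\mathcal T_\xi\) consist of the following sets.
\begin{enumerate}[(T1)]
\item For \(s\in\mathcal S_\xi\) and \(\beta\in\act(s)\), a ban given by (A) for \(s\res\beta\) and \(\xi\).
\item For the same \(s\) and \(\beta\), the set of all \((\beta,\eta)\) with \(\xi<\eta<\kappa\) such that no \(\beta\)-model of height \(\eta\) contains \(x_{s,\beta}\).
\item The ban \(B_K\), for each model \(K=K(s,\beta,\xi)\) chosen at stage \(\xi\).
\end{enumerate}
Let \(\mathcal T_\xi=\emptyset\) for \(\xi<\xi_0\). Each \(\mathcal T_\xi\) is a family of fewer than \(\xi^*\) small subsets of \(\tau\times\kappa\), all in \(M\) and all lying above \(\xi\). By (M1), (M2) and elementarity, \(\langle\mathcal T_\xi:\xi<\delta\rangle\) extends to a \(\kappa\)-sequence of such families in \(M\). Lemma~\ref{bans}(a) and (b) now give a ban \(T\in M\), contained in \(\tau\times\kappa\) and lying above \(\xi_0\), which includes all these sets.

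Call a \(\xi\)-pair \((s,r)\) a \(\xi\)-\textit{position} if \(s\in\mathcal S_\xi\) and \(T\subset B_r\). One position extends another if both of its conditions do. If \(r\) is as in (A), then adding \(T\) to \(B_r\) turns \((q,r)\) into a \(\xi_0\)-position.

\medskip\noindent\textit{Step 3: passing an exact node.}
Suppose that \((s,r)\) is a \(\xi\)-position, that \(\eta>\xi\), and that no node of \(r\) has height in \((\xi,\eta)\). Suppose that \((\beta,\eta)\in a_r\) is exact and \(\beta\in\act(s)\). We extend \((s,r)\) to an \(\eta\)-position. The back-and-forth argument follows Laver and Shelah~\cite{LS}.

Since \(a_r\) misses (T2), elementarity shows that \(K=K(s,\beta,\eta)\) is defined. By (T3) and the cone of \((\beta,\eta)\), the condition \(r_0=r\res\beta\) is a \(K\)-condition. Let \(e\in K\) be the entry consisting of the \(\beta\)-nodes and colored \(\beta\)-points of \(r\) below \(\eta\).

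The restrictions \(t_0=s\res\beta\) and \(r_0\) form a \(\xi\)-pair. By (T1), they have a common extension in \(P_\beta\). This extension is a \(K\)-condition, so it has a reduction \(u_0\) to \(K\). Then \(u_0\) is compatible with \(t_0\) and is a reduction of \(r_0\) to \(K\).

Suppose that \(u_n\in K\) is compatible with \(t_n\) and is a reduction of \(r_n\) to \(K\). Step 1 supplies \(t_{n+1}\), \(v_{n+1}\) and \(d_{n+1}\), and the last two belong to \(K\). Since \(v_{n+1}\le u_n\), there is a tame \(r_{n+1}\in P_\beta\cap M\) extending \(r_n\) and \(v_{n+1}\). By (C), choose a reduction \(u_{n+1}\) of \(r_{n+1}\) to \(K\) which extends \(v_{n+1}\) and \(r_{n+1}|K\). As \(v_{n+1}\) is a reduction of \(t_{n+1}\) to \(M\), the condition \(u_{n+1}\) is compatible with \(t_{n+1}\). So the construction continues.

Put \(t=\bigcup_nt_n\) and
\[r'=r\cup\bigcup_nr_n,\qquad s'=s\cup t\cup(\emptyset,a_e,\emptyset,l_e,\emptyset).\]
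Then \(r'\) is a tame condition in \(M\). For \(n\geq1\) we have \(r_n\le t_n|M\) and \(t_{n+1}\le r_n|K\). In particular,
\begin{equation}\label{absorb}
\text{\(t\) contains every node and colored point of \(r'\res\beta\) lying in \(K\).}
\end{equation}

We check that \(s'\) is a condition. We already know that \(s\cup t\) is one. The nodes of \(e\) miss \(B_s\) because \(r\le s|M\), and the rest of their cones lie in \(a_t\) by \eqref{absorb}. Since \(s|M\in K\), the \(\beta\)-points of \(s'\) below \(\delta\) are exactly those of \(e\). Their separators are in \(a_e\), and \((\beta,\delta)\) separates them from the other \(\beta\)-points. The promises at \(\beta\) hold by Lemma~\ref{loose}. By the choice of the \(t_n\), the condition \(s'\) is settled. Hence \(s'\in\mathcal S_\eta\), and \(r'\le s'|M\).

It remains to verify (i) and (ii) for \((s',r')\) at \(\eta\). Let \(\alpha\in\act(s')\). Since \(\act(s)\) and the \(d_n\) belong to \(K\), we have \(\alpha\in K\).

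If \(\alpha\le\beta\), then by \eqref{absorb} and the choice of \(e\), every loose \(\alpha\)-point lies in \([\eta,\delta)\). Also \(N_{s'}^\alpha\cap\delta\subset\bigcup_nd_n\subset K\), so \(N_{s'}^\alpha\cap\delta\subset\eta\). Both requirements follow.

If \(\alpha>\beta\), then neither condition has changed at \(\alpha\). It is enough to see that \((\alpha,\eta)\notin a_r\). Otherwise, by (T2), some \(\alpha\)-model of height \(\eta\) contains \(\act(s)\), and hence contains \(\beta\). By (M3), this contradicts the exactness of \((\beta,\eta)\).

\medskip\noindent\textit{Step 4: passing all the nodes.}
Consider a decreasing sequence of fewer than \(\mu\) positions, where the \(i\)-th is a \(\zeta_i\)-position and the \(\zeta_i\) are nondecreasing. Its union is a \(\xi'\)-position for \(\xi'=\sup_i\zeta_i\). Indeed, a failure of (i) or (ii) would already occur at some stage. For (ii), we use that the height of a node is a regular cardinal above \(\mu\), so if it is at most \(\xi'\) then it is at most some \(\zeta_i\).

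We show by induction on \(\zeta<\delta\) that every \(\xi\)-position with \(\xi\le\zeta\) extends to a \(\zeta\)-position. Assume that \(\xi<\zeta\). If \(\zeta\) is a successor, the induction hypothesis gives a position at its predecessor. This is also a \(\zeta\)-position, since no node has height \(\zeta\). If \(\zeta\) is a limit of cofinality less than \(\mu\), apply the induction hypothesis along a continuous cofinal sequence of length \(\cf\zeta\), taking unions at limits.

Suppose that \(\cf\zeta\geq\mu\). Construct a decreasing sequence of \(\zeta_n\)-positions, for \(n<\omega\), with \(\zeta_n<\zeta\) increasing. Choose \(\zeta_{n+1}\) above all the heights less than \(\zeta\) of nodes in the second condition of the \(n\)-th position. The union is a \(\xi'\)-position \((s,r)\) with \(\xi'<\zeta\), and no node of \(r\) has height in \((\xi',\zeta)\). If \(r\) has an exact node of height \(\zeta\) at an active coordinate of \(s\), apply Step 3. If not, \((s,r)\) is already a \(\zeta\)-position. This completes the induction.

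Finally, start from the \(\xi_0\)-position of Step 2 and carry out the same \(\omega\)-step construction with \(\zeta=\delta\). We obtain a \(\xi'\)-position \((s,r')\) extending it in which no node of \(r'\) has height in \((\xi',\delta)\). By Lemmas~\ref{loose} and~\ref{union}(b), \(s\cup r'\) is a condition. It extends both \(q\) and the given \(r\), which proves (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We force with \(P_{\kappa^+}\). By Lemma~\ref{cc}, it is \({<}\mu\)-closed and \(\kappa^+\)-c.c., and every subset of \(\kappa\) in the extension is added by some \(P_\tau\) with \(\tau<\kappa^+\).

Suppose that \(p\in P_\tau\) forces that a nice name \(\dot h\) is a function from some \(\lambda<\kappa\) to \(\kappa\). Take a \(\tau\)-model \(M\) containing \(p\), \(\dot h\) and \(\lambda\), and extend \(p\) to an \(M\)-condition. Every extension of this condition is an \(M\)-condition. So by Lemma~\ref{key}(B), it forces that the range of \(\dot h\) lies in \(M\cap\kappa\). Thus \(\kappa\) remains regular. Since \(P_0\) is the L\'evy collapse, \(\kappa=\mu^+\) in the extension.

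Let \(f\) be a \({<}\mu\)-bounded coloring of \([\kappa]^2\) in \(V[G]\). We may assume that its colors lie in \(\kappa\), so that \(f\in V[G\cap P_\alpha]\) for some \(\alpha<\kappa^+\). Let \(l\) be given by Lemma~\ref{generic}. For \(\gamma<\kappa\), join distinct \(\zeta,\zeta'<\gamma\) when \(f(\zeta,\gamma)=f(\zeta',\gamma)\). This graph has all degrees less than \(\mu\). Hence the set \(E_\gamma\subset\gamma\) of endpoints of its \(l\)-monochromatic edges has size less than \(\mu\). Define \(l':\kappa\to\mu\) by recursion so that \(l'(\gamma)\notin l'[E_\gamma]\).

Let \(C\) be the club of those \(\xi<\kappa\) such that every pair with the same \(f\)-color as a pair from \(\xi\) is itself contained in \(\xi\). Choose \(l'':\kappa\to\mu\) injective on each interval \([\xi,\xi')\) between consecutive points of \(C\). We claim that any set \(X\) on which \(l\), \(l'\) and \(l''\) are constant is rainbow.

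Suppose that distinct \(a,b\in[X]^2\) have \(f(a)=f(b)\). If \(\max a<\max b\), then by the choice of \(l''\) there is \(\xi\in C\) with \(\max a<\xi\le\max b\), contrary to the definition of \(C\). So we may write \(a=\{\zeta,\gamma\}\) and \(b=\{\zeta',\gamma\}\) with \(\zeta,\zeta'<\gamma\). Since \(l(\zeta)=l(\zeta')\), we have \(\zeta\in E_\gamma\). This contradicts \(l'(\zeta)=l'(\gamma)\).
\end{proof}

\section{Conclusion}
Theorem~\ref{main} gives more than the relation asked for in~\cite{ACS}. In its model, every stationary subset of \(\mu^+\) contains a stationary rainbow set for any \({<}\mu\)-bounded coloring. The bound on the coloring cannot be relaxed, since \(f(a)=\max a\) uses each color at most \(\mu\) times and has no rainbow set of three elements.

The two parts of the paper concern the same configuration. In Theorem~\ref{lower}, a tail of the sequence \(x_\xi\) shares a single walk and a single largest weight, which allows the coloring to identify two of its points. In Lemma~\ref{key}, an exact node lies between any two points of the same color, and the neighbors of the first point are decided inside a model which omits the second. Models of this kind were used as side conditions by Mohammadpour and Veli\v{c}kovi\'{c}~\cite{MV}. Krueger~\cite{Kr} gives a related iteration of countable conditions, which separates ordinals with respect to one generic sequence of bijections and needs no large cardinals.

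By Theorems~\ref{lower} and~\ref{main}, the consistency strength of \(\omega_2\to^*(\omega_2)^2_{2\text{-bdd}}\) lies between a Mahlo cardinal and a supercompact cardinal. We have not determined it exactly.

\end{document}
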